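\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\Rsp}{\cR^{\mathrm{sp}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
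\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rH}{H}

\title{On the local splitting of Hida families through Artin points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a unitary or symplectic Hida family of any rank, passing through an Artin representation which is sufficiently regular at $p$, splits locally at $p$ if and only if it has complex multiplication. In rank three we also give a criterion for local indecomposability. The proofs use $p$-adic transcendence and are unconditional.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Greenberg asked whether an ordinary eigenform of weight at least two whose Galois representation splits at $p$ must have complex multiplication. For Hida families, Ghate and Vatsal \cite{GV} gave a positive answer under mild residual hypotheses, and their theorem was extended to Hilbert modular forms in \cite{BGV} and \cite{Zhao}. These proofs use either the modularity of representations of weight one \cite{Buzzard} or the abelian varieties attached to forms of weight two (cf.~\cite{Hida}). Neither tool is available in higher rank. In this paper we answer the question, in every rank, for the families which contain one sufficiently regular Artin representation.

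We begin with some notation. Let $\bar\Q\subset\C$ be the algebraic closure of $\Q$, and write $G_M=\Gal(\bar\Q/M)$ for a subfield $M$. Let $c\in G_\Q$ be the restriction of complex conjugation. Any conjugate of $c$ is called \emph{a complex conjugation}. We denote by $\Qcm$ the union of all CM fields. Fix a prime $p$ and an embedding $\iota:\bar\Q\hookrightarrow\bar\Q_p$.

Let $F$ be a totally real number field, $\mu$ a finite order character of $G_F$, and $n\geq 2$ an integer. We treat two cases together.
\begin{itemize}
\item[(U)] $K$ is a CM quadratic extension of $F$, $\delta=c$, and $r=n[F:\Q]$.
\item[(S)] $K=F$, $\delta=1$, $n$ is even, and $r=\frac n2[F:\Q]$.
\end{itemize}
A representation $\rho_A:G_K\to\GL_n(A)$ is \emph{polarized} if there is a matrix $J_A\in\GL_n(A)$, alternating in case (S), such that
\begin{equation}\label{pol}
\rho_A(\delta\gamma\delta^{-1})=\mu(\gamma)\,J_A\,{}^t\!\rho_A(\gamma)^{-1}J_A^{-1}\qquad(\gamma\in G_K).
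\end{equation}
Suppose that $A$ is a domain of characteristic zero. We say that $\rho_A$ is \emph{ordinary} (resp.\ \emph{split at $p$}) if, over some field containing $A$, its restriction to every decomposition group above $p$ is triangularizable (resp.\ diagonalizable). We say that it \emph{has CM} if, over such a field, it is induced from a character of $G_{K'}$ for a CM field $K'\supset K$. An ordinary representation with CM is split at $p$, because its local restrictions are semisimple. Greenberg's question is about the converse.

Let $\rho:G_K\to\GL_n(\bar\Q)$ be an irreducible polarized representation with finite image. We call it \emph{regular at $p$} if its restriction to every decomposition group above $p$ is a sum of $n$ distinct characters. Fix a finite set $S$ of places of $K$ containing those above $p\infty$ and those where $\rho$ ramifies. Using $\iota$, view $\rho$ over a sufficiently large finite extension $L$ of $\Q_p$. Let $\cR$ be the complete local $L$-algebra which classifies the polarized deformations of $\rho$ unramified outside $S$ (cf.~\S\ref{rings}).

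\begin{defn}
A \emph{Hida family through $\rho$} is an integral quotient $A$ of $\cR$, of Krull dimension at least $r$, over which the universal deformation $\rho_A$ is ordinary.
\end{defn}

The automorphic Hida families of definite unitary groups \cite{Geraghty} and of Hilbert--Siegel forms \cite{TU} depend on $r$ weight variables, once they are twisted so as to have a multiplier of finite order. Their branches at $\rho$ are therefore Hida families in this sense. Automorphy plays no role in our proofs.

\begin{thm}\label{main-thm}
Let $\rho$ be regular at $p$, and assume one of the following.
\begin{itemize}
\item[(a)] At some place above $p$, the squares of the $n$ characters occurring in $\rho$ are pairwise distinct.
\item[(b)] The group $\rho(G_{\Qcm})$ is not abelian.
\end{itemize}
Then a Hida family through $\rho$ is split at $p$ if, and only if, it has CM. Under {\rm(b)}, no Hida family through $\rho$ is split at $p$.
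\end{thm}

Having abelian local image is a closed condition. So in a family without CM covered by the theorem, the points which are split at $p$ are not Zariski dense.

For the individual members of a family in rank two, see Castella and Wang-Erickson \cite{CWE}. In genus two, Greenberg's question has been considered by Deo and Palvannan in connection with Yoshida lifts. We know of no earlier criterion in arbitrary rank. Ordinary deformations of Artin representations were determined for $\GL_2$ over $\Q$ by Bella\"{\i}che and Dimitrov \cite{BD}. Over other fields, the general results of Calegari--Mazur \cite{CM} and Betina--Deo--Fit\'e \cite{BDF} depend on transcendence conjectures of Schanuel type. A proof of Schanuel's conjecture has just been announced (see \cite[\S9]{Feng}); we do not use it.

The following corollary assumes nothing about Artin points. In it, $\cO$ is the ring of integers of a $p$-adic field, with residue field $\F$.

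\begin{cor}\label{main-cor}
Suppose that $p$ is odd, that $\mu$ has order prime to $p$, and that no completion of $K$ above $p$ contains a primitive $p$-th root of unity. In case {\rm(U)}, suppose that the places of $F$ above $p$ split in $K$. Let $\bar\rho:G_K\to\GL_n(\F)$ be absolutely irreducible, polarized and unramified outside $S$. Assume that:
\begin{itemize}
\item[(i)] at each place above $p$ the Jordan--H\"older factors of $\bar\rho$ are $n$ distinct characters, and at one such place their squares are distinct;
\item[(ii)] the field cut out by $\bar\rho$ has a finite maximal pro-$p$ extension unramified outside the places of $S$ not dividing $p$.
\end{itemize}
Let $\I$ be an integral quotient, of characteristic zero and of dimension at least $r+1$, of the universal $\cO$-algebra of polarized deformations of $\bar\rho$ unramified outside $S$. If $\rho_\I$ is split at $p$, then it has CM.
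\end{cor}

If $\bar\rho$ is the reduction of a fixed Artin representation and the tame level is fixed, then (ii) holds for all but finitely many $p$, by class field theory.

When $n>2$, a local representation may be decomposable without being split. We exclude this in the first case where it can occur.

\begin{thm}\label{three}
Let $K$ be imaginary quadratic and $n=3$. Assume that $\rho$ is regular at $p$ and irreducible on $G_{\Qcm}$. Let $A$ be a Hida family through $\rho$. Then the restriction of $\rho_A$ to any decomposition group above $p$ is indecomposable over every field containing $A$.
\end{thm}

For example, an elliptic curve over $\Q$ with surjective mod $7$ representation gives a $\PGL_2(\F_7)$-extension of $\Q$ containing $K=\Q(\sqrt{-7})$. Let $\rho$ come from an irreducible three-dimensional representation of $\PSL_2(\F_7)$. It is polarized, irreducible on $G_{\Qcm}$, and neither induced nor a twist of a symmetric square. Theorem~\ref{three} applies at each unramified $p$ which splits in $K$ and whose Frobenius has order $3$, $4$ or $7$.

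We do not settle the question for all families. The unramified Fontaine--Mazur conjecture predicts that a split automorphic family contains Artin points, but we can produce one only under hypothesis (ii). Moreover, Theorem~\ref{main-thm} concerns splitting at all the places above $p$ at once.

\medskip

The proof of Theorem~\ref{main-thm} runs as follows. In \S\ref{deform} we embed the tangent space of the split deformation ring in a sum of Cartan subalgebras, of total dimension $r$. If a split Hida family exists, this embedding is onto. Every tuple of algebraic diagonal matrices is then the weight of a global cohomology class. In \S\ref{algebraic} we deduce from the Baker--Brumer theorem that all complex conjugations act by $-1$ on these Cartan subalgebras, and from (a) that the subalgebras coincide and are Galois stable. In \S\ref{proofs} we exponentiate the tangent vectors and recover the whole family as an induced representation. Theorem~\ref{three} is proved in \S\ref{rankthree}, with Roy's strong six exponentials theorem.

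\section{Polarized deformations}\label{deform}

From now on $\rho$ is regular at $p$, and $J$ is a matrix satisfying (\ref{pol}) for $\rho$. Choose a finite Galois extension $H$ of $\Q$ containing $K$ such that $\rho(G_H)=1$. By (\ref{pol}) we also have $\mu(G_H)=1$. Put
$$\Delta=\Gal(H/\Q),\qquad G=\Gal(H/F).$$
Since $F$ is totally real, $G$ contains all the complex conjugations of $\Delta$.

Let $k$ be a number field containing $H$, the entries of $\rho$ and $J$, and the roots of unity of order $|\Delta|$. We require that $\iota(k)\subset L$. A subscript on a $k$-vector space denotes extension of scalars.

\subsection{The adjoint representation}\label{adjoint}

Put $\varphi(X)=-J\,{}^t\!XJ^{-1}$ for $X\in M_n(k)$. Applying (\ref{pol}) twice and using Schur's lemma gives ${}^t\!J=\pm J$. Hence $\varphi$ is an involution of the Lie algebra $M_n(k)$.

In case (U), let $\gh=M_n(k)$. We let $G_K$ act by conjugation through $\rho$ and let $c$ act by $\varphi$. By (\ref{pol}) this defines an action of $G_F=G_K\rtimes\langle c\rangle$. In case (S), let $\gh$ be the symplectic Lie algebra fixed by $\varphi$, with $G_F$ acting by conjugation.

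In both cases $G$ acts on $\gh$ by Lie algebra automorphisms preserving the trace form. The matrices fixed by $G_K$ are scalar, and $\varphi=-1$ on scalars, so
\begin{equation}\label{noinv}
\gh^G=0.
\end{equation}

Let $\Sigma$ be the set of embeddings of $F$ in $\bar\Q$. Extend each $\tau\in\Sigma$ to an element $g_\tau\in G_\Q$, so that $\Delta=\coprod_\tau g_\tau G$. Let $D_\tau\subset G_K$ be the decomposition group of the place of $\bar\Q$ defined by $\iota\circ g_\tau$. Every decomposition group of $G_K$ above $p$ is conjugate under $G_F$ to some $D_\tau$. In view of (\ref{pol}), the local conditions of \S\ref{intro} can all be read on the groups $D_\tau$.

Put $\gt_\tau=\gh^{D_\tau}$. Take a basis of $k^n$ on which $D_\tau$ acts by distinct characters $\psi_1,\dots,\psi_n$. Then $\gt_\tau$ is the space of diagonal matrices in $\gh$. In case (S), the line of $\psi_i$ pairs non-trivially only with the line of $\mu\psi_i^{-1}$, and these two lines are different because the form is alternating. We obtain the following facts in both cases.
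\begin{itemize}
\item The space $\gt_\tau$ is a split Cartan subalgebra of $\gh$, and $\sum_\tau\dim\gt_\tau=r$.
\item It acts on the $n$ lines by distinct non-zero linear forms.
\item The group $D_\tau$ acts on each root space $\gh_\alpha$ by a character $\chi_\alpha=\psi_i/\psi_j$ with $i\neq j$, and $\chi_{-\alpha}=\chi_\alpha^{-1}$.
\end{itemize}

\subsection{The split deformation ring}\label{rings}

Let $A$ be a complete local Noetherian $L$-algebra with residue field $L$. A deformation of $\rho$ to $A$ is a strict equivalence class of lifts which are unramified outside $S$ and continuous modulo each power of the maximal ideal. Since $\rho$ is absolutely irreducible, there is a universal deformation (cf.~\cite[\S9]{Kisin}).

A deformation is determined by its trace \cite[Th\'eor\`eme 1]{Carayol}. So condition (\ref{pol}) amounts to an identity between traces, and it defines a quotient $\cR$ of the universal ring. The matrix $J_A$ is unique up to $A^\times$ and can be chosen to lift $J$. In case (S) it is then automatically alternating.

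\begin{defn}
Let $\Rsp$ be the largest quotient of $\cR$ over which every $D_\tau$ has abelian image.
\end{defn}

\begin{lemma}\label{basis}
Let $\rho_A$ be a deformation and let $\tau\in\Sigma$. The eigenbasis of $\rho(D_\tau)$ lifts to a basis of $A^n$ with the following properties.
\begin{itemize}
\item[(i)] If $\rho_A(D_\tau)$ is abelian, then it is diagonal in this basis.
\item[(ii)] If $A$ is contained in a field $\Omega$, then every $D_\tau$-stable subspace of $\Omega^n$ is spanned by a subset of this basis.
\end{itemize}
\end{lemma}

\begin{proof}
By linear independence of characters, there is $a\in k[D_\tau]$ with $\psi_i(a)=i$ for $1\leq i\leq n$. By Hensel's lemma, $\rho_A(a)$ is diagonal in a basis lifting the eigenbasis, and the differences of its eigenvalues are units. Any matrix commuting with it is diagonal, which gives (i). Any subspace stable under it is a sum of eigenlines, which gives (ii).
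\end{proof}

\subsection{Tangent vectors and their weights}\label{weights}

For a quotient $A$ of $\cR$, let $t_A$ be its tangent space. An element of $t_\cR$ is a deformation $(1+\epsilon\theta)\rho$ to $L[\epsilon]/(\epsilon^2)$, where $\theta$ is a cocycle. The restriction of $\theta$ to $G_H$ is a homomorphism which depends only on the deformation. It determines the deformation by inflation-restriction, as $L$ has characteristic zero.

This homomorphism is $G_K$-equivariant, and (\ref{pol}) gives $\theta(\delta\gamma\delta^{-1})=\varphi(\theta(\gamma))$ for $\gamma\in G_H$. Hence
$$t_\cR\subset\Hom(G_H,\gh_L)^G=\rH^1(F,\gh_L).$$

We describe this space by class field theory, as in \cite[\S3]{BD}. A continuous homomorphism $G_H\to L$ is unramified outside $p$, and the class group of $H$ is finite. So the Artin map identifies $\Hom(G_H,L)$ with the space of continuous homomorphisms $(\cO_H\otimes\Z_p)^\times\to L$ which vanish on $\cO_H^\times$. The maps $\log_p\circ\,\iota\circ g$, for $g\in\Delta$, form a basis of $\Hom((\cO_H\otimes\Z_p)^\times,L)$.

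It follows that a homomorphism $\theta:G_H\to\gh_L$ corresponds to a function $x:\Delta\to\gh_L$ such that
\begin{equation}\label{units}
\sum_{g\in\Delta}x(g)\log_p\iota(gu)=0\qquad\text{for all }u\in\cO_H^\times.
\end{equation}
Since the Artin map is Galois equivariant, $\theta$ is $G$-equivariant if, and only if,
\begin{equation}\label{equiv}
x(gh^{-1})=h\cdot x(g)\qquad\text{for all }g\in\Delta,\ h\in G.
\end{equation}
A function satisfying (\ref{equiv}) is freely determined by its values $x_\tau=x(g_\tau)$. We call $(x_\tau)_{\tau\in\Sigma}$ the \emph{weight} of $\theta$.

\begin{lemma}\label{wt}
The weight map $\rH^1(F,\gh_L)\to\gh_L^\Sigma$ is injective, and its image is cut out by {\rm(\ref{units})}. If $\theta(D_\tau\cap G_H)$ lies in a subspace of $\gh_L$, then so does $x_\tau$.
\end{lemma}

\begin{proof}
Only the last assertion remains to be proved. Let $w$ be the place of $H$ defined by $\iota\circ g_\tau$. Its decomposition group is $D_\tau\cap G_H$, so $\theta$ maps $\cO_{H,w}^\times$ into the given subspace. On $\cO_{H,w}^\times$ the homomorphism $\theta$ equals $\sum x(g)\log_p\circ\,\iota\circ g$, the sum being over those $g$ for which $\iota\circ g$ defines $w$. These logarithms are linearly independent, and $x_\tau$ is one of the coefficients.
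\end{proof}

\begin{prop}\label{bound}
The weight map embeds $t_{\Rsp}$ in $\bigoplus_\tau\gt_{\tau,L}$. In particular $\dim t_{\Rsp}\leq r$.
\end{prop}

\begin{proof}
Let $\theta\in t_{\Rsp}$. Apply Lemma~\ref{basis}(i) to the corresponding deformation. A change of basis congruent to the identity does not alter $\theta$ on $G_H$, so $\theta(D_\tau\cap G_H)\subset\gt_{\tau,L}$. Now use Lemma~\ref{wt}.
\end{proof}

\section{Classes of algebraic weight}\label{algebraic}

\subsection{Reminder on global units}

Put $E=\cO_H^\times\otimes_\Z\bar\Q$. We use two classical facts. The first is the Baker--Brumer theorem \cite{Brumer}, by which the map
\begin{equation}\label{brumer}
\log:E\longrightarrow\bar\Q_p,\qquad u\otimes a\longmapsto\iota(a)\log_p\iota(u),
\end{equation}
is injective. The second is the equivariant form of Dirichlet's unit theorem. For any complex conjugation $c'\in\Delta$, there is an isomorphism of left $\Delta$-modules
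\begin{equation}\label{dirichlet}
E\oplus\bar\Q\simeq\bar\Q[\Delta](1+c').
\end{equation}
Thus $E$ does not contain the trivial representation, and it contains any other irreducible $\pi$ with multiplicity $\dim\pi^c$.

\subsection{The totally odd part of $\gh$}

\begin{defn}
Let $\gp$ (resp.\ $\gk$) be the subspace of $\gh$ on which every complex conjugation acts by $-1$ (resp.\ by $+1$).
\end{defn}

Both subspaces are $G$-stable, and $[\gp,\gp]\subset\gk$, $[\gp,\gk]\subset\gp$. The field $\Qcm$ is the largest Galois extension of $\Q$ on which all complex conjugations agree. So $G_{\Qcm}$ is topologically generated by the products of two complex conjugations, and it acts trivially on $\gp$. Note also that $G_{\Qcm}\subset G_K$.

The next proposition is a form, with coefficients in $\gh$, of the description by Bella\"{\i}che and Dimitrov \cite[Theorem 3.5]{BD} of the algebraic vectors in $\Hom(G_H,\bar\Q_p)$; see also \cite{EKW}. We include the proof.

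\begin{prop}\label{alg}
A tuple $(x_\tau)\in\gh^\Sigma$, with entries in $k$, is the weight of a class in $\rH^1(F,\gh_L)$ if, and only if, $x_\tau\in\gp$ for all $\tau$.
\end{prop}

\begin{proof}
Extend the tuple to $x:\Delta\to\gh$ by (\ref{equiv}). For a linear form $f$ on $\gh$, put $\lambda_f=\sum_gf(x(g))\,g\in\bar\Q[\Delta]$. By the injectivity of (\ref{brumer}), condition (\ref{units}) holds if, and only if, every $\lambda_f$ annihilates $E$.

The sum $\sum_gx(g)$ is $G$-invariant by (\ref{equiv}), hence zero by (\ref{noinv}). So $\lambda_f$ always annihilates the trivial representation. By (\ref{dirichlet}), it annihilates $E$ if, and only if, $\lambda_f\,g(1+c)=0$ for all $g\in\Delta$. Equivalently, $\lambda_f(1+c')=0$ for all complex conjugations $c'$.

This holds for all $f$ exactly when $x(gc')=-x(g)$ for all $g$ and $c'$. Since $c'\in G$, relation (\ref{equiv}) turns this into $x(g)\in\gp$ for all $g$. As $\gp$ is $G$-stable, it is enough to require it for the $g_\tau$.
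\end{proof}

\begin{prop}\label{cartan}
Suppose that $\gt_\tau\subset\gp$ for some $\tau\in\Sigma$.
\begin{itemize}
\item[(i)] The group $\rho(G_{\Qcm})$ is abelian.
\item[(ii)] If the characters of $\rho_{|D_\tau}$ have distinct squares, then $\gp=\gt_\tau$.
\end{itemize}
\end{prop}

\begin{proof}
The group $\rho(G_{\Qcm})$ centralizes $\gp$, hence $\gt_\tau$. It therefore preserves each of the $n$ eigenlines of $\gt_\tau$. This proves (i).

The space $\gk\oplus\gp$ contains $\gt_\tau$ and is stable under bracket with $\gt_\tau$. So it is the sum of $\gt_\tau$ and of some root spaces. Suppose that it contains a non-zero $X\in\gh_\alpha$. For $t\in\gt_\tau$ we have $ct=-t$, so
$$[t,cX]=c[ct,X]=-\alpha(t)\,cX.$$
Thus $cX\in\gh_{-\alpha}$. On $\gk\oplus\gp$ the action of $c$ commutes with that of $G$, because it is scalar on each summand. For $d\in D_\tau$ we get
$$\chi_\alpha(d)^{-1}cX=d\,cX=c\,dX=\chi_\alpha(d)\,cX.$$
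Hence $\chi_\alpha^2=1$, contrary to the hypothesis of (ii). So $\gk\oplus\gp=\gt_\tau$, and (ii) follows.
\end{proof}

\begin{rem}
Part (ii) fails without the hypothesis on squares. Let $F=\Q$ and $n=2$, and let $\rho$ be odd and induced from a real quadratic field in which $p$ is inert, with $\rho$ unramified at $p$. Then $\gp$ is a plane containing $\gt_\tau$. So a class of non-zero diagonal weight exists, although $\rho$ need not have CM. Calegari and Mazur \cite{CM} met a similar first order phenomenon for base changes of even representations. The cases left out by Theorem~\ref{main-thm} cannot be decided by this tangent space argument alone.
\end{rem}

\section{Proofs of Theorem~\ref{main-thm} and Corollary~\ref{main-cor}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We have already seen that a family with CM is split at $p$. Conversely, let $A$ be a Hida family through $\rho$ which is split at $p$. Then $A$ is a quotient of $\Rsp$, and Proposition~\ref{bound} gives
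$$r\leq\dim A\leq\dim\Rsp\leq\dim t_{\Rsp}\leq r.$$
Hence $\Rsp$ is regular of dimension $r$, and $A=\Rsp$. Moreover the weight map is an isomorphism from $t_A$ onto $\bigoplus_\tau\gt_{\tau,L}$.

In particular, every element of the $k$-vector space $\bigoplus_\tau\gt_\tau$ is the weight of a class. By Proposition~\ref{alg}, $\gt_\tau\subset\gp$ for all $\tau$. Proposition~\ref{cartan}(i) shows that (b) fails, which proves the last assertion of the theorem. So (a) holds, and Proposition~\ref{cartan}(ii) gives $\gp=\gt_\tau$ for one $\tau$. By dimension this is true for all $\tau$. Thus $\gp$ is a $G$-stable Cartan subalgebra, centralized by every $\rho(D_\tau)$.

Let $\theta_1,\dots,\theta_r$ be a basis of $t_A$. Their projections to a $G$-stable complement of $\gp_L$ have weight zero, so they vanish. We can therefore represent the $\theta_j$ by cocycles $G_F\to\gp_L$. Since $\delta$ has finite order, we may subtract coboundaries to get $\theta_j(\delta)=0$. Then $\theta_j(\delta\gamma\delta^{-1})=\varphi(\theta_j(\gamma))$ for all $\gamma\in G_K$. At a place of $K$ outside $S$, the restriction of $\theta_j$ to inertia is a homomorphism vanishing on an open subgroup, hence is zero.

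Put $B=L[[X_1,\dots,X_r]]$ and
$$\rho_B(\gamma)=\exp\Big(\sum_{j=1}^rX_j\theta_j(\gamma)\Big)\rho(\gamma)\qquad(\gamma\in G_K).$$
The matrices in $\gp$ commute with each other, so the cocycle relation shows that $\rho_B$ is a representation. It satisfies (\ref{pol}) with the matrix $J$, because $\exp\varphi(Y)=J\,{}^t(\exp Y)^{-1}J^{-1}$. Each $\rho_B(D_\tau)$ is abelian, because $\rho(D_\tau)$ is abelian and centralizes $\gp$.

Thus $\rho_B$ defines a homomorphism $A=\Rsp\to B$. By construction it is bijective on tangent spaces. Both rings are regular of dimension $r$, so it is an isomorphism, and it identifies $\rho_A$ with $\rho_B$.

Since $\rho(G_K)$ normalizes $\gp$, it permutes the $n$ eigenlines of $\gp$. It does so transitively, as $\rho$ is irreducible. The representation $\rho_B$ permutes these lines in the same way. Hence $\rho_B$ is induced from a character of the stabilizer $G_{K'}$ of one line.

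This stabilizer contains $G_{\Qcm}$, so $K'$ is CM or totally real. In case (U) it contains $K$, so it is CM. In case (S), $c$ acts by $-1$ on $\gp$, while $\gp$ acts on the line by a non-zero linear form. So $c$ does not preserve the line, and $K'$ is again CM.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Suppose that $\rho_\I$ is split at $p$. We first construct an Artin point of $\I$.

Let $v\mid p$ be a place of $K$. The image of its decomposition group generates a commutative finite $\I$-algebra, which is a product of local rings since $\I$ is complete. By (i), $\rho_\I$ is then, at $v$, a sum of $n$ characters $\psi_{v,i}$ with values in $\I^\times$. We view them as characters of $K_v^\times$.

Choose one place $v$ of $K$ above each place of $F$ above $p$. At each of them, keep all the $\psi_{v,i}$ in case (U), and one from each pair $\{\psi,\mu\psi^{-1}\}$ in case (S). The principal units of $K_v$ form a free $\Z_p$-module of rank $[K_v:\Q_p]$. Let $u$ run over a basis of it. This gives $r$ elements $\psi_{v,i}(u)-1$ of the maximal ideal of $\I$. Since $\dim\I\geq r+1$, they lie in a prime $\gq$ with $\dim\I/\gq\geq1$.

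By (\ref{pol}), and because $\mu$ has order prime to $p$, all the local characters at all the places above $p$ are trivial on principal units modulo $\gq$. So the inertia groups above $p$ act on $(\I/\gq)^n$ through groups of order prime to $p$.

Let $\bar H$ be the field cut out by $\bar\rho$. The image of $G_{\bar H}$ in $\GL_n(\I/\gq)$ is a pro-$p$ group. It is therefore unramified above $p$, and it is finite by (ii). The domain $\I/\gq$ is topologically generated over $\cO$ by traces \cite[Th\'eor\`eme 2]{Carayol}, and these are finitely many sums of roots of unity. So $\I/\gq$ is finite over $\cO$. Having positive dimension, it is an order in a $p$-adic field.

Thus $\rho=\rho_\I\bmod\gq$ is a polarized Artin representation. It is irreducible because $\bar\rho$ is absolutely irreducible. By (i) it is regular at $p$ and satisfies (a).

The complete local domain $\I$ is catenary, so $\gq$ has height at least $r$. Complete $\I_\gq$ and extend scalars to a large enough $L$. The resulting ring has dimension at least $r$, and it is a quotient of $\cR$ since it is generated by traces (cf.~\cite[\S9]{Kisin}). Let $A$ be its quotient by a minimal prime, chosen with $\dim A\geq r$. By flatness $\I$ embeds in $A$. Now $A$ is a Hida family through $\rho$, split at $p$ by Lemma~\ref{basis}(i). It has CM by Theorem~\ref{main-thm}, and hence so does $\rho_\I$.
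\end{proof}

\section{Rank three: proof of Theorem~\ref{three}}\label{rankthree}

We keep the hypotheses of Theorem~\ref{three}. Here $F=\Q$ and $G=\Delta$. We take $g_\tau=1$ and write $D=D_\tau$, so that a weight is a single element $x\in\gh_L$. Let $\gh^0\subset\gh$ be the submodule of matrices of trace zero. Since $\rho$ is irreducible on $G_{\Qcm}$, the space $\gp$ consists of scalars. Therefore
\begin{equation}\label{positive}
\pi^c\neq0\quad\text{for every irreducible submodule }\pi\subset\gh^0_{\bar\Q}.
\end{equation}

We need the strong six exponentials theorem, which Roy proved over both $\C$ and $\C_p$.

\begin{thm}[{\cite[\S4, Corollary 2]{Roy}}]\label{roy}
Let $\alpha_1,\alpha_2,\alpha_3\in\bar\Q_p$ be linearly independent over $\bar\Q$, and let $\beta_1,\beta_2\in\bar\Q_p$ be linearly independent over $\bar\Q$. Then one of the six products $\alpha_i\beta_j$ is not a $\bar\Q$-linear combination of $1$ and of $p$-adic logarithms of algebraic numbers.
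\end{thm}

Let $e_1,e_2,e_3$ be an eigenbasis of $\rho(D)$, in any order. Let $\gb\subset\gh^0$ be the three-dimensional space spanned by the diagonal matrices of trace zero and the elementary matrix $E_{12}$. Let $\ga\subset\gh^0_{\bar\Q}$ be the $\Delta$-module generated by $\gb$.

\begin{lemma}\label{two}
One has $\dim\ga^c\geq2$.
\end{lemma}

\begin{proof}
If $\ga$ is reducible, this follows from (\ref{positive}). Suppose that it is irreducible. We show that $\ga=\gh^0_{\bar\Q}$. This is enough, because $J$ is symmetric when $n$ is odd, so that $\dim(\gh^0)^c=3$.

Extend scalars to $\C$ and choose a $\rho$-invariant positive Hermitian form. The $e_i$ are orthogonal, and we rescale them to be orthonormal. In this basis $J$ intertwines two irreducible unitary representations, so it is a multiple of a unitary matrix. Hence the adjoint $X\mapsto X^*$ commutes with the action of $\Delta$.

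The irreducible modules $\ga$ and $\ga^*$ both contain the diagonal matrices of trace zero, so they are equal. In particular $\ga$ contains $E_{21}$. Let $\ga^\perp$ be its orthogonal in $\gh^0_\C$ for the trace form. It is stable under $\Delta$ and under the adjoint, and its elements have the shape
$$\begin{pmatrix}0&0&*\\0&0&*\\ *&*&0\end{pmatrix}.$$
If $\ga^\perp\neq0$, it contains a non-zero Hermitian matrix $Y$. The image of any non-zero Hermitian matrix of this shape is a plane containing $e_3$. Apply this to $\rho(\gamma)^{-1}Y\rho(\gamma)$ for $\gamma\in G_K$. We find that the image of $Y$ is a plane containing every $\rho(\gamma)e_3$. This contradicts the irreducibility of $\rho$.
\end{proof}

\begin{prop}\label{line}
The elements of $\gb_L$ which are weights of classes in $\rH^1(\Q,\gh_L)$ form a space of dimension at most one.
\end{prop}

\begin{proof}
By (\ref{equiv}), the function attached to $x\in\gh_L$ is $g\mapsto g^{-1}x$. For a linear form $f$ on $\gh_{\bar\Q}$ and $u\in E$, the map
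$$x\longmapsto\sum_{g\in\Delta}f(g^{-1}x)\,gu$$
is $\Delta$-equivariant, and such maps span $\Hom_\Delta(\gh_{\bar\Q},E)$. So (\ref{units}) says that $x$ is killed by the $\bar\Q_p$-linear extension of $\log\circ\,b$, for every $b\in\Hom_\Delta(\gh_{\bar\Q},E)$.

Let $y_1,y_2,y_3$ be a basis of $\gb$, and let $b_1,\dots,b_m$ be a basis of $\Hom_\Delta(\ga,E)$. Each $b_j$ extends to $\gh_{\bar\Q}$, since $\ga$ is a direct summand. By (\ref{noinv}), (\ref{dirichlet}) and Lemma~\ref{two}, we have $m=\dim\ga^c\geq2$. We must show that the $3\times m$ matrix
$$M=\big(\log b_j(y_i)\big)$$
has rank at least two.

Its columns are independent over $\bar\Q$. Indeed, by (\ref{brumer}) a relation among them gives a linear combination of the $b_j$ which vanishes on $\gb$, hence on $\ga$.

Its rows are also independent over $\bar\Q$. A relation among them gives an element $y\in\gb_{\bar\Q}$ killed by all the $b_j$. By (\ref{positive}) and (\ref{dirichlet}), every constituent of $\ga$ embeds in $E$, so $y=0$.

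In particular $M\neq0$. If it had rank one, we could write $M=(\alpha_i\beta_j)$. The $\alpha_i$ would be independent over $\bar\Q$, and so would the $\beta_j$. Since $m\geq2$, this contradicts Theorem~\ref{roy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By \S\ref{adjoint} it is enough to consider the group $D$. Suppose that the restriction of $\rho_A$ to $D$ is decomposable over a field containing $A$. Take the basis of Lemma~\ref{basis}. By part (ii) of that lemma, we can number it so that the third vector spans a stable line and the first two span a stable plane. Since $\rho_A$ is ordinary, this plane contains a stable line, and we may assume that it is spanned by the first vector.

In this basis, the matrices of $\rho_A(D)$ have no non-zero entry off the diagonal, except possibly in position $(1,2)$. By Lemma~\ref{wt}, the weight map embeds $t_A$ in $L\cdot1\oplus\gb_L$. We have $\dim t_A\geq\dim A\geq3$.

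The projection $\gh\to\gh^0$ along the scalars is $\Delta$-equivariant, so it sends weights of classes to weights of classes. Its kernel is a line. Hence $\gb_L$ contains a plane of such weights, which contradicts Proposition~\ref{line}.
\end{proof}

\end{document}
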